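# Every symplectically degenerate maximum forces infinitely many closed Reeb orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginzburg, Hein, Hryniewicz and Macarini proved that a *simple* symplectically degenerate maximum (SDM) on a suitably *fillable* contact manifold forces infinitely many closed Reeb orbits. We prove this for every SDM, simple or iterated, on every closed contact manifold. Under topological hypotheses we also show that the number of prime orbits of period at most $T$ grows at least like $T$ or like $T^2/\log T$. The previous bound was $T/\log T$, and it required a homologically non-trivial SDM.

## 1. Introduction

Let $(M^{2d+1},\alpha)$, $d\ge1$, be a closed contact manifold, and let $\xi=\ker\alpha$. Let $N(T)$ be the number of prime closed Reeb orbits of period at most $T$.

An isolated closed orbit $x$, possibly iterated, is an **SDM** if, in some trivialization of $\xi|_x$, its mean index is $0$ and the local Floer homology of its return map is non-zero in degree $d$. Replacing $d$ by $-d$ defines an **SDMin**. These notions come from the work of Hingston [Hi1, Hi2] and Ginzburg [Gi].

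### Known results

* Ginzburg–Hein–Hryniewicz–Macarini [GHHM, Theorem 1.2] obtain infinitely many closed orbits from a simple SDM $x$. They assume a symplectically aspherical filling, atoroidal if $x$ is not contractible in it. They obtain no growth rate, and remark that removing simplicity would probably require a different approach. (Their application, two orbits on $S^3$, has been superseded by the two-or-infinity theorem [CGHHL].)
* The strongest later result I know of is due to Fernandes–Pering [FP, Theorem 2]. They allow $x$ to be iterated, provided that $M$ bounds a Liouville domain $W$ with $c_1(TW)=0$ and $[x]\in H_1(W;\mathbb Z)$ is non-torsion. They obtain $N(T)\ge \mathrm{const}\cdot T/\log T$, the order found by Hingston for geodesics [Hi1]. They record as a conjecture that every iterated SDM forces infinitely many prime orbits.

### The new result

**Theorem.** *Let $x$ be an SDM or an SDMin of period $c$, not necessarily simple, on an arbitrary closed contact manifold. Then there are infinitely many prime closed orbits. More precisely, if $N(T)<\infty$ for all $T$, the following hold.*

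**(A)** *For every $\delta>0$ and all large $k$ there is a closed orbit freely homotopic to $x^k$ with period in $(kc,kc+\delta)$ for an SDM, and in $(kc-\delta,kc)$ for an SDMin. The sum of the reciprocal periods of the prime orbits diverges.*

**(B)** *Suppose that $M$ has a Liouville filling $W$ such that either $c_1(TW)$ is torsion, or $x$ is contractible in $W$ and $c_1(TW)|_{\pi_2(W)}=0$. Then*
$$\liminf_{T\to\infty} N(T)/T>0 .$$

**(C)** *Suppose that the loops $x^k$, $k\ge1$, lie in pairwise distinct free homotopy classes of $M$, and that $c_1(\xi)$ vanishes on all maps $\mathbb T^2\to M$. Then, with no filling assumed,*
$$\liminf_{T\to\infty} N(T)\,\frac{\log T}{T^2}>0 .$$

Part (A) removes the simplicity, filling and Chern class hypotheses of [GHHM], and proves the conjecture recorded in [FP]. The hypotheses of [FP, Theorem 2] imply those of (C), so (C) gains a factor $T$ under weaker assumptions. Part (B) covers all star-shaped hypersurfaces in $\mathbb R^{2d+2}$ and all Finsler geodesic flows on closed manifolds. We do not claim that the new orbits stay near $x$.

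### Method

As in [Hi2, Gi, GHHM], we compare with a bump function to show that the local homology class of $x^k$ dies just above its action. There are three further steps.

1. The comparison takes place in a small ball moving along $x$, rather than in a tube around $x$. The multiplicity of $x$ then plays no role.
2. The filling is replaced by a higher-dimensional thickening, in the spirit of the embedding trick of [Sh]. The spurious orbits this creates are controlled by Struwe's monotonicity trick [St].
3. For a prime $p$, the orbit $x^p$ carries an infinite tower of $\mathbb Z_p$-equivariant classes. We show that a number of them proportional to $p$ die early, and that this requires proportionally many orbits.

Equivariant Floer theory is also applied to SDMs of Hamiltonian maps in [BSWX], through the equivariant pants product. We use neither that product nor contact homology.

From now on we assume $N(T)<\infty$ for all $T$.

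## 2. Preliminaries

Our convention is $i_{X_H}\omega=-dH$. On $\mathbb C^q$, let $\lambda_0$ be the radial primitive of the standard symplectic form. The function $\pi|w|^2$ generates $e^{2\pi it}$. A small positive definite quadratic Hamiltonian on $\mathbb C^q$ has Conley–Zehnder index $q$. The mean index is denoted by $\Delta$.

### 2.1. The normal form

We use only the following consequence of being an SDM ([Gi, Hi2]; see [GHHM, Proposition 2.9 and §4.2.1]). With our signs the maximum becomes a minimum.

> $(\star)$ The return map of $x$ is the time-one map of a 1-periodic Hamiltonian $G_t$ on a ball in $\mathbb C^d$, such that $G_t(0)=0<G_t(\zeta)$ for $\zeta\ne0$, and the origin has mean index $0$.

An SDMin traversed backwards satisfies $(\star)$ [GHHM, Remark 2.10]. We therefore allow closed orbits to have negative periods, and assume that $x$ satisfies $(\star)$ and has *signed* period $c\neq0$. The interval in (A) is then $(kc,kc+\delta)$ in both cases.

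On the finite cover of a tubular neighbourhood in which $x$ becomes simple, there are coordinates near $x$ with
$$\alpha=\lambda_0+(c-G_\theta(\zeta))\,d\theta,\qquad \theta\in\mathbb R/\mathbb Z. \tag{1}$$
Indeed, slide a transversal along the flow so that $\alpha$ restricts to $\lambda_0$ on it. Both sides of (1) then have the same return map $\varphi$. They also have the same return time, because it equals $c$ at $0$ and has differential $\varphi^*\lambda_0-\lambda_0$. The two flows therefore identify the two forms.

### 2.2. An ambient manifold

**Lemma 1.** *There is a completed Liouville domain $(X,\lambda)$ containing an open set*
$$U=M\times(\tfrac12,\tfrac32)\times\{w\in\mathbb C^q:\pi|w|^2<\rho_0\}$$
*on which $\lambda-(r\alpha+\lambda_0)$ is exact, and such that $M\hookrightarrow X$ is a homotopy equivalence.*

*Proof.* The covectors $r\alpha$ embed $M\times[\frac12,\frac32]$ symplectically into the interior of a disc cotangent bundle $D^*M$, and $\lambda_{\rm can}$ restricts to $r\alpha$. Choose a Hermitian bundle over $D^*M\simeq M$ whose sum with the symplectic normal bundle of this embedding is trivial. Choose a unitary connection $\nabla$ on it. On the total space put
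$$\lambda=\lambda_{\rm can}+\tfrac12\omega_{\rm fibre}(v,\nabla v).$$

The form $d\lambda$ is symplectic near the zero section. Along the zero section its Liouville field $\mathcal Z$ is that of $D^*M$. Fibre rotation preserves $\lambda$, and $\lambda$ takes the value $\pi|v|^2$ on its generator. Cartan's formula then gives $\mathcal Z(|v|^2)=|v|^2$. So $\mathcal Z$ points outwards along both boundary faces of a small disc bundle. Round the corners and complete.

The symplectic neighbourhood theorem provides $U$. The closed form $\lambda-r\alpha-\lambda_0$ vanishes on $\{w=0\}$, so it is exact. ∎

For (A) and (C) we use this $X$; note that $c_1(TX)|_M=c_1(\xi)$. For (B) we let $X$ be the completion of $W$, which contains such a set $U$ with $q=0$. In all cases put
$$n=d+1+q=\tfrac12\dim X,\qquad \nu=2d-n.$$
Then $|\nu|\le n-2$.

### 2.3. The moving ball

Put $z=\sqrt r\,\zeta$ and $Y=r(c-G_\theta(\zeta))-c$. By (1),
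$$r\alpha=\lambda_0(z)+(c+Y)\,d\theta,\qquad c(r-1)=Y+rG_\theta(\zeta). \tag{2}$$
Write $v=(Y+i\theta,w)\in\mathbb C^{n-d}$, and set
$$P=\pi|z|^2,\qquad S=\pi|z|^2+\pi|v|^2,\qquad B=\{S\le4\kappa\}.$$
For small $\kappa>0$, the formula $\psi_t(z,Y,\theta,w)=(z,Y,\theta+t,w)$ defines a 1-periodic family of symplectic embeddings $\psi_t:B\to X$. They are embeddings even when $x$ is iterated, because $B$ is small.

Fix a compactly supported 1-periodic Hamiltonian $E_t$ on $X$ with $E_t\circ\psi_t=Y$. Its flow carries $\psi_0$ to $\psi_t$. If $f:B\to\mathbb R$ is constant near $\partial B$, put
$$f^\sharp_t=E_t+f\circ\psi_t^{-1},$$
extending the second term by that constant. In the moving chart $\psi_t$, the flow of $f^\sharp$ is the flow of $f$.

### 2.4. Floer homology

We consider 1-periodic Hamiltonians that are constant at infinity. A $k$-periodic orbit $\gamma$ has *normalized action*
$$\mathcal A(\gamma)=\int_\gamma\lambda-\int_0^kH_t(\gamma(t))\,dt-kc .$$
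By (2), an orbit of $f^\sharp$ in the moving ball has normalized action equal to the usual action of the corresponding orbit of $f$.

Let $HF^I(H)$ be the Floer homology of $k$-periodic orbits in the free homotopy class of $x^k$ with action in $I$. Our intervals lie in $(-k,k)$, and the orbits near infinity will have action greater than $k$. As usual, one adds a convex radial function of tiny slope at infinity. If the spectrum in $(-k,k)$ is finite, $[b,b']$ stands for $(b-\eta,b'+\eta)$ and $[b,b')$ for $(b-\eta,b'-\eta)$, with $\eta>0$ small.

We work in two theories at once.

* **Case (O).** The period $k$ is arbitrary, and $HF$ is ordinary ungraded Floer homology over $\mathbb F_2$. This is used for (A).
* **Case (E).** The period $k=p$ is an odd prime, and $HF$ is $\mathbb Z_p$-equivariant Borel Floer homology over $\mathbb F_p$, the graded dual of the theory in [Se, SZ]. This is used for (B) and (C). Their hypotheses provide a $\mathbb Z$-grading, which we normalize by the frame $d\psi_t(0)$ along $x^k$.

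Call a $k$-periodic orbit *fixed* if it is 1-periodic. We use the following standard properties. See [Gi, GG] for the ordinary theory, and [SZ] for the filtered and local equivariant theory.

**(F1)** There are long exact sequences for adjacent intervals. For $H\le H'$ there are functorial continuation maps $HF^I(H)\to HF^I(H')$ compatible with them. For a constant $b\geq0$, the map $HF^I(H)\to HF^I(H+b)=HF^{I+kb}(H)$ is the natural map between intervals. In case (E), all these maps commute with the operator $u$ of degree $-2$, and with the natural map from ordinary to equivariant homology.

**(F2)** If no orbit has action in $I$, then $HF^I=0$. In a graded setting, $HF^I_i\ne0$ implies that some orbit with action in $I$ satisfies $|\Delta-i|\le n$ or, in case (E), is fixed and satisfies $\Delta\le i+n$.

To see this in case (E), perturb to a non-degenerate Hamiltonian and filter by action. A free $\mathbb Z_p$-orbit contributes $\mathbb F_p$ in its Conley–Zehnder degree, and a fixed orbit contributes $H_*(B\mathbb Z_p)$ shifted by that degree.

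**(F3)** Let $\Sigma$ be a compact set of fixed orbits of action $0$ that is open in the set of all $k$-periodic orbits. Let $\eta>0$ be small, with $\pm\eta$ outside the spectrum. After a sufficiently small non-degenerate perturbation, the orbits near $\Sigma$ span a direct summand of the complex for $(-\eta,\eta)$. Its homology is the local homology of $\Sigma$.

In case (E), suppose that the ordinary local homology over $\mathbb F_p$ vanishes below degree $\nu$ and is one-dimensional in degree $\nu$. By the Borel spectral sequence, it maps isomorphically to the equivariant local homology in degree $\nu$. If it also vanishes above degree $\nu$, the equivariant local homology is the $\mathbb F_p[u]$-module $H_{*-\nu}(B\mathbb Z_p)$.

## 3. Hamiltonians detecting the Reeb flow

Fix smooth functions $\chi,\Theta:\mathbb R\to[0,1]$ such that:

* $\chi=1$ on $(-\infty,2]$ and $\chi=0$ on $[3,\infty)$;
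* $\Theta=0$ on $(-\infty,0]$, $\Theta=1$ on $[1,\infty)$, and $\Theta(\frac12)=\frac12$;
* $\Theta''>0$ on $(0,\frac12)$ and $\Theta''<0$ on $(\frac12,1)$.

Let $\|\cdot\|$ be a norm on $\mathbb R^2$ whose unit ball is $[-1,1]^2$ with the corners smoothly and symmetrically rounded, inside the region where both coordinates exceed $\frac12$ in absolute value. The dual norm satisfies
$$\|(b,m)\|_*\ge\max(|b|,|m|),\qquad \|(b,m')\|_*-\|(b,m)\|_*\ge\tfrac12(m'-m)\quad(m'\ge m\ge0). \tag{3}$$
The second inequality holds because the functional $(b,m)$ attains its maximum on the unit ball at some point with second coordinate at least $\frac12$.

On $U$ put $J=\pi|w|^2$ and $\sigma=\|(r-1,J)\|$. Fix $0<\rho<\min(\frac1{10},\frac{\rho_0}4)$, and shrink $\kappa$ so that $\sigma<\rho$ on every $\psi_t(B)$. For $\tau\in[\rho,2\rho]$ define
$$H_\tau=c(r-1)\,\chi(\sigma/\rho-1)-V(\sigma),\qquad V(\sigma)=C\,\Theta\big((\sigma-\tau)/\rho\big),$$
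and put $H_\tau=-C$ outside $U$. This family is non-decreasing in $\tau$.

Outside $\{\sigma<3\rho\}$, the function $H_\tau+C$ does not depend on $C$ or $\tau$. We may therefore fix $C>6$ so that, for every $k$, all $k$-periodic orbits there have action greater than $k$.

On $\{\sigma<3\rho\}$, both $r$ and $J$ are conserved. A $k$-periodic orbit projects to a closed Reeb orbit $y$ of signed period $\ell$, or to a point if $\ell=0$. Its $w$-component makes $-m$ turns, where
$$(kc-\ell,\,m)=\mu\,\nabla\sigma,\qquad \mu:=kV'(\sigma)=\|(kc-\ell,m)\|_* . \tag{4}$$
Here the gradient is taken in the variables $(r,J)$. The number $m$ is a non-negative integer; if $w=0$, then $m=0$ by the shape of the norm.

The linearized flow is the sum of the linearized Reeb flow and this rotation, up to a shear. Hence in case (E), for $\ell\neq0$,
$$\Delta=\Delta(y)-2qm, \tag{5}$$
where $\Delta(y)$ is the mean index of $y$ in our normalization.

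**Lemma 2.** *Fix $k$, and consider the $k$-periodic orbits of the $H_\tau$ with $\mathcal A\le k$, in any homotopy class.*

1. *There is a finite set of affine functions of $\tau$ such that the action of each such orbit of $H_\tau$ is the value at $\tau$ of a member with slope $-\mu$. If $\mu=0$, the action is $0$.*
2. *If $\mu\le k$, then $\mathcal A=\ell-kc-\Phi(\mu)$. Here $\Phi$ depends only on $k$ and $\tau$, $\Phi(0)=0$, and all difference quotients of $\Phi$ lie in $[\rho,3\rho]$.*

*Proof.* By (4) and Euler's identity for $\sigma$,
$$\mathcal A=r\ell-Jm-kH_\tau-kc=\ell-kc-\sigma\mu+kV(\sigma).$$
Since $\mu\le k\max V'$ and $N(T)$ is finite, only finitely many pairs $(\ell,m)$ occur. For $\mu>0$, the equation $kV'=\mu$ leaves at most two values of $\sigma-\tau$, and they do not depend on $\tau$. For $\mu=0$ we have $\ell=kc$ and $V\in\{0,C\}$, and $V=C$ is excluded by $\mathcal A\le k$. This proves part 1.

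If $\mu\le k$ and $\sigma>\tau+\rho/2$, then $\mathcal A\ge kC/2-2\mu>k$. So $\sigma\le\tau+\rho/2$, where $V$ is convex. Part 2 follows with
$$\Phi(\mu)=\max_{\tau\le\sigma\le\tau+\rho/2}\big(\sigma\mu-kV(\sigma)\big).\qquad ∎$$

## 4. A model whose classes die early

### 4.1. The model

Let $0<\varepsilon\le\min(\frac14,\frac{\kappa}{16n})$ and $0<s\le\frac12$. Choose a smooth convex function $g_0$ on $[0,\infty)$ that vanishes exactly on $[0,\varepsilon]$ and equals $s(P-2\varepsilon)$ for $P\ge3\varepsilon$. Put $g_1(P)=sP$. On $B$ define
$$f_i=\chi(S/\kappa)\,g_i(P)-\Lambda(S),\qquad \Lambda(S)=C'\,\Theta(S/\kappa-1),\qquad i=0,1 .$$
Then
$$f_0^\sharp\le f_1^\sharp\le f_0^\sharp+2s\varepsilon . \tag{6}$$

The function $\Gamma=\Lambda-S\Lambda'$ vanishes on $[0,\kappa]$. It decreases strictly on $[\kappa,\frac32\kappa]$ and increases strictly to $C'$ on $[\frac32\kappa,2\kappa]$. Its unique zero $S_*\in(\kappa,2\kappa)$ does not depend on $C'$.

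Fix a large $C'$, independent of $\varepsilon,s,k,\tau$, such that:

* $\Lambda'(S_*)\notin\mathbb Z$;
* outside $\psi_t(\{S<2\kappa\})$ we have $f_i^\sharp\le H_\tau-1$, and all $k$-periodic orbits of $f_i^\sharp$ there have action greater than $k$.

This is possible because $f_i^\sharp+C'$ is uniformly $C^1$-bounded on that region.

By (2), $(H_\tau-E_t)\circ\psi_t=rG$, which is non-negative and vanishes only where $z=0$. Also $g_0=0$ for $P\le\varepsilon$, and $g_0\le4\kappa s$ on $B$. Hence there is $s_0(\varepsilon)\in(0,\frac12]$ such that
$$f_0^\sharp\le H_\tau\qquad\text{for all } s\le s_0(\varepsilon)\text{ and all }\tau. \tag{7}$$

### 4.2. Its orbits

On $\{S<2\kappa\}$, the flow of $f_i$ rotates $z$ with frequency $g_i'-\Lambda'$ and $v$ with frequency $-\Lambda'$. A $k$-periodic orbit satisfies
$$\mathcal A/k=(Pg_i'-g_i)+\Gamma(S),\qquad \Delta/k=2d\,g_i'-2n\Lambda', \tag{8}$$
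and $0\le Pg_i'-g_i\le2s\varepsilon$.

These orbits have finitely many actions. Indeed, $g_i'$ determines $Pg_i'-g_i$, and $\Lambda'$ determines $\Gamma$ up to two choices. Periodicity leaves finitely many values of $(g_i',\Lambda')$. For $v=0$, this uses that either $\Lambda'=0$, or $P>\kappa$ and $g_i'=s$.

Put
$$a=2ks\varepsilon .$$
An orbit with action in $[-a,0]$ has $-4s\varepsilon\le\Gamma(S)\le0$. So it is of one of two types.

* **Inner:** $S\le\frac32\kappa$. Convexity gives $\Gamma\le-\kappa\Lambda'$, and therefore
$$0\le\Lambda'\le 4s\varepsilon/\kappa\le s/(4n). \tag{9}$$
* **Outer:** $S>\frac32\kappa$. Then $S\to S_*$ as $s\to0$. After decreasing $s_0(\varepsilon)$, neither frequency is an integer, so the orbit is not fixed. Moreover $\Delta\le-k\Lambda'(S_*)$, which is less than $-3n$ for large $k$.

The plateau $Z=\{P\le\varepsilon,\ S\le\kappa\}$ consists of constant orbits of $f_0$ of action $0$. The frequencies near $Z$ are small, so $Z$ is open in the set of $k$-periodic orbits. For small $\eta_1>0$ consider
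$$f'=f_0+\eta_1\chi(S/\kappa)(2P-S).$$
Near $Z$ its $v$-frequency is small and negative. Where $v=0$, its $z$-frequency is small and positive. So its only $k$-periodic orbit near $Z$ is the origin, which is non-degenerate of index $d-(n-d)=\nu$.

By (F3), $Z$ contributes a class $\beta_0\in HF^{[0,0]}(f_0^\sharp)$. In case (E) it contributes classes $\beta_j$ of degree $\nu+2j$ for all $j\ge0$, with $u\beta_{j+1}=\beta_j$.

### 4.3. Vanishing

We now choose the parameters:
$$\text{(O)}\quad s=2n/k,\quad L=0;\qquad\qquad \text{(E)}\quad s=s_0(\varepsilon),\quad L=\lfloor ks/2\rfloor .$$
In case (O) we have $a=4n\varepsilon$, and $s\le s_0(\varepsilon)$ for large $k$.

**Proposition 3.** *For every sufficiently small $\varepsilon$ and all sufficiently large $k$, the classes $\beta_0,\dots,\beta_L$ map to zero in $HF^{[0,a]}(f_0^\sharp)$.*

*Proof.* **Step 0: a grading in case (O).** Choose almost complex structures that are standard, in the moving chart, on the shell $\{3\kappa\le S\le4\kappa\}$. The functions $f_0$ and $f_1$ equal the same constant there. So Floer and continuation trajectories are holomorphic curves in this shell. By the monotonicity lemma, crossing it costs energy at least some $\hbar(\kappa)>0$.

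Take $4n\varepsilon<\hbar$. Then all trajectories for the interval $[-a,0]$ stay in the moving ball. Hence the complexes of $f_0^\sharp$ and $f_1^\sharp$ in this interval, and the continuation map between them, are $\mathbb Z$-graded by the index in the chart.

**Step 1: $\beta_j$ lifts to $HF_{\nu+2j}^{[-a,0]}(f_0^\sharp)$.** We must show that the connecting map $\partial$ to $HF^{[-a,0)}(f_0^\sharp)$ kills $\beta_j$.

An inner orbit of negative action has $\Lambda'>0$, so $S>\kappa$. Either $v\ne0$, and $v$ rotates with frequency $-\Lambda'$; or $P=S>3\varepsilon$, and $z$ rotates with frequency $s-\Lambda'$.

In case (O), $ks$ is an integer and $0<k\Lambda'\le\frac12$ by (9). So no such orbit is $k$-periodic. Only outer orbits remain, and (F2) gives $HF^{[-a,0)}_{\nu-1}=0$.

In case (E), both frequencies have absolute value in $(0,1)$. So no orbit with action in $[-a,0)$ is fixed. By (F2), $HF^{[-a,0)}$ vanishes in all sufficiently high degrees. Hence $\partial\beta_j=u^i\partial\beta_{j+i}=0$, by taking $i$ large.

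**Step 2: $HF^{[-a,0]}_{\nu+2j}(f_1^\sharp)=0$ for $0\le j\le L$.** By (8) and (9), inner orbits of $f_1$ have $\Delta\ge\frac32ks$. This exceeds $\nu+2L+n$: in case (O) because $\frac32ks=3n$, and in case (E) once $ks\ge4n$. Outer orbits are not fixed and have $\Delta<-3n$. Apply (F2).

**Step 3.** By (6) and (F1), the natural map
$$HF^{[-a,0]}(f_0^\sharp)\longrightarrow HF^{[0,a]}(f_0^\sharp)$$
factors through $HF^{[-a,0]}(f_1^\sharp)$. By Step 2, it kills the lift of $\beta_j$. It also factors through $HF^{[0,0]}(f_0^\sharp)$, where that lift maps to $\beta_j$. ∎

## 5. The bottom class is non-zero for the Reeb flow

**Proposition 4.** *For every $\tau$, the continuation map given by (7) sends $\beta_0$ to a non-zero element of $HF^{[0,0]}(H_\tau)$.*

*Proof.* Let $\Sigma$ be the set of $k$-periodic orbits of $H_\tau$ with $y=x^k$ and $\sigma\le\tau$. They are fixed and have action $0$. They lie in the invariant symplectic submanifold $Q\subset U$ of points over the image of $x$. In our coordinates, $Q=\{z=0\}$.

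Take a smooth function on $M$ that is positive off $x$ and equals the squared distance to $x$ near $x$. Multiply it by $\chi(\sigma/\rho-1)$ to obtain $h\ge0$ on $X$. For small $\eta_0>0$ put
$$\widetilde H=H_\tau+\eta_0h\ge H_\tau .$$
It suffices to show that $\beta_0$ has non-zero image in $HF^{(-\eta,\eta)}(\widetilde H)$ for some arbitrarily small $\eta$. The submanifold $Q$ is still invariant, with the same flow on it.

**The normal index.** Along an orbit in $\Sigma$, the linearized flow $\Psi(t)$, $0\le t\le k$, of $\widetilde H$ normal to $Q$ is generated by positive definite quadratic forms in $z$. By $(\star)$ and continuity, $\Delta(\Psi)<1$ for small $\eta_0$. For such a positive path the standard index inequalities [Lo] give
$$d+\sum_{0<t\le k}\dim\ker(\Psi(t)-\mathrm{Id})\le d+\Delta(\Psi).$$
Thus $\Psi$ is non-degenerate of index $d$. The Conley–Zehnder and mean indices differ by at most half the number of eigenvalues on the unit circle. So all eigenvalues of $\Psi(k)$ lie on that circle.

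By normal non-degeneracy, all $k$-periodic orbits near $\Sigma$ lie in $Q$. This remains true for $C^2$-small perturbations that leave $Q$ invariant. In particular, by (4), $\Sigma$ is open among the $k$-periodic orbits of $\widetilde H$. Fix $\eta_0$, and then a small $\eta$ for which (F3) applies to both $Z$ and $\Sigma$.

**The local homology of $\Sigma$.** We work for now in ordinary Floer homology, over $\mathbb F_2$ or $\mathbb F_p$. Subtract from $\widetilde H$ the function
$$\eta_2\,\chi(\sigma/\rho-1)\big((r-1)^2+J\big),\qquad \eta_2>0\text{ small}.$$
On $Q$, periodicity near $\Sigma$ now forces $r=1$ and $w=0$. So $\Sigma$ is replaced by one transversally non-degenerate circle of orbits.

Apply the standard perturbation of such a circle [CFHW, BO]. We do so by subtracting a much smaller non-negative time-dependent function that vanishes along $\gamma(t)=\psi_t(0)$. Call the result $H'$. The circle splits into $\gamma$ and one other orbit, of index one higher.

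In the moving chart, $\gamma$ is a small non-degenerate maximum along $Q$, so its index is $d-(n-d)=\nu$. The differential between the two orbits vanishes unless the circle is a bad orbit [BO]. That would require the underlying simple orbit to have Floquet multipliers in $(-1,0)$. All multipliers lie on the unit circle, so the differential vanishes. The local homology of $\Sigma$ is therefore one-dimensional in degrees $\nu$ and $\nu+1$, and zero otherwise.

**The continuation map.** On $B$ we have
$$(H'-H_\tau)\circ\psi_t\ge b_1\eta_0P-b_2\eta_2S$$
for some constants $b_1,b_2>0$. Choose $\eta_1$ small with $2\eta_1\le b_1\eta_0$, and then $\eta_2\le\eta_1/b_2$. Together with (7) and the choice of $C'$, this gives $(f')^\sharp\le H'$, with equality along $\gamma$. The loop $\gamma$ is an orbit of both Hamiltonians, of action $0$ and index $\nu$.

For the linear homotopy, any continuation trajectory from $\gamma$ to $\gamma$ has zero energy, so it is the constant cylinder. This cylinder has Fredholm index $0$. An element of the kernel of its linearized operator solves the continuation equation for the Hessians at $\gamma$. These Hessians also form a monotone family, so the same energy estimate shows that the element is zero. The cylinder is therefore regular.

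Thus the generator of the summand of $Z$ maps to a class with coefficient $\pm1$ on $[\gamma]$ in the summand of $\Sigma$. This proves the proposition in case (O). Case (E) follows from (F3) and the naturality of the map from ordinary to equivariant homology. ∎

## 6. Proof of the theorem

For $0\le j\le L$ define the *death time*
$$e_j(\tau)=\min\{b\ge0:\ \beta_j\text{ maps to }0\text{ in }HF^{[0,b]}(H_\tau)\}.$$
Propositions 3 and 4, together with $u\beta_{j+1}=\beta_j$, give
$$0<e_0(\tau)\le e_1(\tau)\le\dots\le e_L(\tau)\le a . \tag{10}$$
By the long exact sequence, $HF^{[e_j,e_j]}(H_\tau)\ne0$. In case (E) this holds in degree $\nu+2j+1$. In particular, $e_j(\tau)$ is the action of an orbit. Since $H_\tau$ is non-decreasing in $\tau$, each $e_j$ is non-increasing.

**Lemma 5.** *Every interval $\mathcal T\subset[\rho,2\rho]$ of positive length contains a $\tau$ with the following property. For each $j\le L$, all orbits of $H_\tau$ of action $e_j(\tau)$ have the same value $\mu_j$ of $\mu$, and*
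$$\sum_{j=0}^L\mu_j\le (L+1)\,a/|\mathcal T| .$$

*Proof.* Discard the finitely many $\tau$ at which two distinct affine functions from Lemma 2 agree. Discard also the null set where some $e_j$ is not differentiable. Near any remaining $\tau$, the function $e_j$ coincides with a single one of these affine functions. So every orbit of action $e_j(\tau)$ has $\mu=-e_j'(\tau)$. By monotonicity and (10), $\int_{\mathcal T}(-e_j')\,d\tau\le a$. Sum over $j$ and average over $\tau$. ∎

### Proof of (A)

Use case (O) with $\mathcal T=[\rho,2\rho]$, and take $\varepsilon$ so small that $4n\varepsilon/\rho<\delta$. For every large $k$, Lemma 5 gives an orbit in the class of $x^k$ with positive action and $\mu<\delta$. By Lemma 2, (3) and (4),
$$0<\mathcal A\le\ell-kc\le\mu<\delta .$$
Its projection $y$ is the required Reeb orbit.

Now suppose that the sum of the reciprocal prime periods converges. Choose a finite set $\mathcal F$ of prime orbits such that the sum over the others is less than $1/(4|c|)$. Take $\delta<|c|$, so that the intervals $(kc,kc+\delta)$ are disjoint.

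The iterates of orbits outside $\mathcal F$ have periods in these intervals for a set of $k$ of upper density at most $\frac14$. Consider an orbit in $\mathcal F$, of period $T_0$. If $c/T_0$ is rational, the corresponding set of $k$ is empty for small $\delta$. Otherwise it has density at most $\delta/T_0$, by equidistribution.

For small $\delta$ these densities sum to less than $1$. This contradicts the first assertion of (A). ∎

### Selecting orbits for (B) and (C)

Use case (E), with $k=p$ a large prime. By Lemma 2 with $k=1$, there are a closed interval $\mathcal T\subset[\rho,2\rho]$ of positive length and $b_0>0$ such that, for $\tau\in\mathcal T$, no 1-periodic orbit of $H_\tau$ has action in $(0,b_0]$. Require
$$2\varepsilon\le b_0,\qquad 4\varepsilon/|\mathcal T|\le\min(1,|c|/2).$$
One more smallness condition on $\varepsilon$, independent of $p$, is imposed in each of the two proofs below.

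Take $\tau\in\mathcal T$ from Lemma 5. No fixed $p$-periodic orbit has action in $(0,a]$. So (F2) gives, for each $j\le L$, an orbit of action $e_j$ whose mean index $\Delta_j$ satisfies
$$|\Delta_j-2j|\le2n .$$
Let $y_j,\ell_j,m_j,\mu_j$ be its data. We discard two sets of indices.

First, discard those $j$ with $\mu_j>2a/|\mathcal T|$. By Lemma 5 there are at most $(L+1)/2$ of them. For the others $\mu_j\le p\min(1,|c|/2)$. Hence $\ell_j$ has the sign of $c$, and
$$\tfrac12p|c|\le|\ell_j|\le\tfrac32p|c|,\qquad e_j=\ell_j-pc-\Phi(\mu_j). \tag{11}$$

Second, discard those $j$ for which $e_j-e_i>16\varepsilon(j-i)$ for some $i<j$. To count them, take the largest such $j$ and its interval $(i,j]$, then the largest such index that is at most $i$, and so on. These intervals are disjoint and cover all the indices in question. By (10), their total length is at most $a/(16\varepsilon)=ps/8\le(L+1)/4$.

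At least $(L+1)/4\ge ps/8$ indices remain. Keep every $4n$-th one. We obtain a set $\mathcal J$ with $|\mathcal J|\ge ps/(32n)$ on which (11) holds, and such that for $i<j$ in $\mathcal J$,
$$\Delta_j-\Delta_i\ge j-i,\qquad 0\le e_j-e_i\le16\varepsilon(j-i). \tag{12}$$
The constant $s=s_0(\varepsilon)$ does not depend on $p$.

### Proof of (B)

Here $q=0$, so $\mu_j=|\ell_j-pc|$. Since $\Phi$ is $\frac12$-Lipschitz, (11) and (12) give
$$|\ell_j-\ell_i|\le32\varepsilon(j-i)\qquad(i<j\text{ in }\mathcal J).$$

The hypothesis on $c_1(TW)$ provides a mean index $\hat\Delta$ that is homogeneous under iteration. It is defined by trivializing a power of the canonical bundle or, in the second case, by capping discs. Our normalization gives $\hat\Delta(y_j)=\Delta_j+p\hat\Delta(x)$. By (11), for large $p$,
$$|\hat\Delta(y_j)/\ell_j|\le K:=2\big(|\hat\Delta(x)|+2\big)/|c| .$$

Require $32K\varepsilon<1$. If $y_i$ and $y_j$ covered the same prime orbit, they would have the same ratio $\hat\Delta/\ell$. This would give the contradiction
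$$j-i\le\Delta_j-\Delta_i\le K|\ell_j-\ell_i|\le32K\varepsilon(j-i)<j-i .$$
Hence $N(\frac32p|c|)\ge ps/(32n)$ for all large primes $p$. Bertrand's postulate gives (B). ∎

### Proof of (C)

Require $64n\varepsilon<\rho$. We first show that the closed orbits $y_j$, $j\in\mathcal J$, are pairwise distinct.

Suppose that $y_i=y_j$ with $i<j$, so that $\ell_i=\ell_j$. By (5) and (12), $2q(m_i-m_j)\ge j-i$. By (3) and (4), $\mu_i-\mu_j\ge(j-i)/(4n)$. Then (11) and Lemma 2 give
$$e_j-e_i=\Phi(\mu_i)-\Phi(\mu_j)\ge\frac{\rho}{4n}(j-i)>16\varepsilon(j-i),$$
contradicting (12).

So for each large prime $p$ there are at least $ps/(32n)$ distinct closed orbits freely homotopic to $x^p$ in $M$, each with $|\ell|\le\frac32p|c|$.

Suppose that two of these orbits, belonging to primes $p$ and $p'$, are iterates $\bar y^{\,b}$ and $\bar y^{\,b'}$ of one prime orbit $\bar y$. Then $x^{pb'}$ and $x^{p'b}$ are freely homotopic, so $pb'=p'b$. If $p=p'$, the two orbits coincide. If $p\ne p'$, then $p$ divides $b$, so $\bar y$ has period at most $\frac32|c|$.

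For each $p$, discard the at most $N(\frac32|c|)$ orbits that cover such a short prime orbit. The remaining orbits, for all $p$ together, cover pairwise distinct prime orbits. Hence, for some $p_0$ and all large $T$,
$$N(T)\ \ge\sum_{\substack{p\text{ prime}\\ p_0\le p\le 2T/(3|c|)}}\Big(\frac{ps}{32n}-N\big(\tfrac32|c|\big)\Big)\ \ge\ \mathrm{const}\cdot\frac{T^2}{\log T},$$
by the prime number theorem. ∎

## References

[BO] F. Bourgeois, A. Oancea, *Symplectic homology, autonomous Hamiltonians, and Morse–Bott moduli spaces*, Duke Math. J. 146 (2009).

[BSWX] S. Bai, E. Shelukhin, N. Wilkins, G. Xu, *Quantum Steenrod powers and Hamiltonian maps*, arXiv:2607.25960.

[CFHW] K. Cieliebak, A. Floer, H. Hofer, K. Wysocki, *Applications of symplectic homology II: stability of the action spectrum*, Math. Z. 223 (1996).

[CGHHL] D. Cristofaro-Gardiner, U. Hryniewicz, M. Hutchings, H. Liu, *Proof of Hofer–Wysocki–Zehnder's two or infinity conjecture*, arXiv:2310.07636.

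[FP] R. Fernandes, J. Pering, *On the growth rate of Reeb orbits on star-shaped hypersurfaces*, arXiv:2605.12463.

[GG] V. Ginzburg, B. Gürel, *Local Floer homology and the action gap*, J. Symplectic Geom. 8 (2010).

[GHHM] V. Ginzburg, D. Hein, U. Hryniewicz, L. Macarini, *Closed Reeb orbits on the sphere and symplectically degenerate maxima*, Acta Math. Vietnam. 38 (2013); arXiv:1210.5037.

[Gi] V. Ginzburg, *The Conley conjecture*, Ann. of Math. 172 (2010).

[Hi1] N. Hingston, *On the growth of the number of closed geodesics on the two-sphere*, Int. Math. Res. Not. (1993).

[Hi2] N. Hingston, *Subharmonic solutions of Hamiltonian equations on tori*, Ann. of Math. 170 (2009).

[Lo] Y. Long, *Index Theory for Symplectic Paths with Applications*, Birkhäuser, 2002.

[Se] P. Seidel, *The equivariant pair-of-pants product in fixed point Floer cohomology*, Geom. Funct. Anal. 25 (2015).

[Sh] V. Shende, *Microlocal category for Weinstein manifolds via the h-principle*, Publ. RIMS 57 (2021).

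[St] M. Struwe, *Existence of periodic solutions of Hamiltonian systems on almost every energy surface*, Bol. Soc. Brasil. Mat. 20 (1990).

[SZ] E. Shelukhin, J. Zhao, *The $\mathbb Z/p\mathbb Z$-equivariant product-isomorphism in fixed point Floer cohomology*, J. Symplectic Geom. 19 (2021); arXiv:1905.03666.
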